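\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\ub}{\bar u}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Solution of Locally Causal Dynamical\\[8pt] Triangulations in Two Dimensions}

\vspace{30pt}
{\bf Abstract}
\end{center}

\noindent We solve two-dimensional Locally Causal Dynamical Triangulations (LCDT) for all values of the asymmetry parameter $\alpha$. The sum over all locally causal gluings of a torus is obtained in closed form. We construct the infinite-volume limit and prove that its spectral dimension is 2, while its Hausdorff dimension $d_h$ is that of Liouville quantum gravity with an explicit coupling $\gamma(\alpha)$. The model therefore contains a continuum of universality classes, all different from those of Euclidean and Causal Dynamical Triangulations. In the isotropic case, $2.48<d_h<2.96$.

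\newpage

\section{Universality in two-dimensional quantum geometry}
\label{intro:sec}

Two lattice models of pure quantum gravity in two dimensions have long been understood analytically. In Euclidean Dynamical Triangulations (DT) one sums over all triangulations of a given topology, and in Causal Dynamical Triangulations (CDT) over those with a global time slicing. They are told apart by their Hausdorff dimension, which is 4 for DT \cite{aw,angel} and 2 for CDT \cite{al,djw}.

Locally Causal Dynamical Triangulations (LCDT) \cite{jordanloll} keep the light cones of CDT but give up the slicing. Loll and Ruijl \cite{lr} simulated the two-dimensional model on a torus, at the isotropic point $\alpha=1$. They measured a spectral dimension $d_s=1.99\pm0.02$, and Hausdorff dimensions $d_h=2.7\pm0.2$ and $3.1\pm0.2$ for two variants of the ensemble. They took this as evidence for a new universality class, possibly with $d_h=3$ and separated from CDT by a phase transition in $\alpha$, and they asked for an analytic solution.

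LCDT configurations are known in combinatorics as regular edge labellings or transversal structures \cite{kanthe,fusy}, and have been studied as such on the torus \cite{bl}. The work closest to ours is that of Fusy, Narmanli and Schaeffer \cite{fns}. They encoded the \emph{planar} configurations by lattice walks, using the bijection of Kenyon, Miller, Sheffield and Wilson (KMSW) \cite{kmsw}, and showed that the number with $n$ vertices grows like $(27/2)^n n^{-1-\pi/\arccos(7/8)}$. They also let the exponent vary by admitting quadrangular faces. An annular variant of the KMSW bijection appears in \cite{dhty}. In a separate development, distances and diffusion on infinite planar maps encoded by random walks have been related to Liouville quantum gravity \cite{ghs,dg,gm}. To our knowledge, neither the torus path integral of LCDT nor its dimensions have been determined analytically.

We establish three results, valid for every $\alpha$ in the allowed range. The first is the closed formula (\ref{zexact}) for the torus path integral over unrestricted gluings. The second is that this ensemble and the two simulated in \cite{lr} have one and the same infinite-volume limit. The third is that in this limit, almost surely,
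\beq
\label{main}
d_s=2,\qquad d_h=d_{\gamma(\alpha)},
\eeq
where $d_\gamma$ is the Hausdorff dimension of Liouville quantum gravity with coupling $\gamma$, and $\gamma(\alpha)$ is given by (\ref{gamma}) below. It follows that $d_h$ increases continuously and strictly from the CDT value 2 as $\alpha$ goes from $1/4$ to 1, and that it never reaches 3.

We define the model in Sec.~\ref{lcdt:sec} and encode its configurations by necklaces of cyclic words in Sec.~\ref{words:sec}. This yields a transfer operator, which is diagonalized in Sec.~\ref{z:sec}. The infinite-volume limit is constructed in Sec.~\ref{limit:sec}, and its dimensions are derived in Sec.~\ref{obs:sec}. We conclude in Sec.~\ref{concl:sec}. The Appendix supplies a lower bound on the partition function at fixed volume.

\section{The model and its couplings}
\label{lcdt:sec}

We use the building blocks of \cite{lr}, and orient timelike edges to the future (upwards) and spacelike edges to the right. There are four oriented triangles:
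\begin{itemize}
\item[$\lU$:] a spacelike lower edge, with timelike left and right edges meeting above it;
\item[$\lD$:] a spacelike upper edge, with timelike left and right edges meeting below it;
\item[$\lL$:] a timelike left edge, with spacelike upper and lower edges meeting to its right;
\item[$\lR$:] a timelike right edge, with spacelike upper and lower edges meeting to its left.
\end{itemize}
The first two are $stt$-triangles and the last two $sst$-triangles. Left edges are glued to right edges and upper edges to lower edges, respecting orientations. \emph{Vertex causality} requires the edges at each vertex to form exactly four nonempty groups. In clockwise order, these are outgoing timelike, outgoing spacelike, incoming timelike and incoming spacelike. A \emph{configuration} is a gluing of this kind which forms a torus. For now we allow loops and multiple edges; restricted ensembles are treated in Sec.~\ref{limit:sec}.

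In lattice units, the Wick-rotated volume is $V_2=A N_{stt}+B N_{sst}$, with
\beq
A=\tfrac14\sqrt{4\alpha-1},\qquad B=\tfrac14\sqrt{\alpha(4-\alpha)},\qquad \tfrac14<\alpha<4 .
\eeq
The path integral is
\beq
\label{zdef}
Z(\lambda)=\sum_T\frac{x^{N_{stt}(T)}\,y^{N_{sst}(T)}}{C(T)},\qquad x=e^{-\lambda A},\quad y=e^{-\lambda B},
\eeq
where $C(T)$ counts the automorphisms preserving all edge types and orientations.

It is convenient to trade $\alpha$ for a parameter $u\in(0,1)$. Put $\ub=1-u$ and
\beq
\label{crit}
x_c^2=\frac{u^2}{(1+u)^2(1+\ub)},\qquad y_c^2=\frac{\ub^2}{(1+\ub)^2(1+u)} .
\eeq
As $u$ goes from 0 to 1, $x_c$ increases from 0 to $1/2$ and $y_c$ decreases from $1/2$ to 0, so $\log x_c/\log y_c$ decreases from $\infty$ to 0. The ratio $A/B$ increases with $\alpha$ from 0 to $\infty$. Hence the equations
\beq
\label{lambdac}
x_c=e^{-\lambda_c A},\qquad y_c=e^{-\lambda_c B}
\eeq
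have a unique solution $u(\alpha),\lambda_c(\alpha)$, which is analytic in $\alpha$. The function $u(\alpha)$ decreases strictly from 1 to 0 and obeys $u(1/\alpha)=1-u(\alpha)$. We will show that $\lambda_c$ is the critical cosmological constant. Finally, define $\theta\in(0,\pi/2)$ and $\gamma>0$ by
\beq
\label{gamma}
\cos\theta=1-\frac{u\ub}{2},\qquad \gamma^2=\frac{4\theta}{\pi}.
\eeq
At $\alpha=1$ one has $u=1/2$, $x_c^2=y_c^2=2/27$ and $\cos\theta=7/8$, the constants found in \cite{fns}.

\section{Configurations as necklaces of words}
\label{words:sec}

A planar configuration is traversed by a single KMSW path. On the torus the same local rule produces several closed paths, and we have to determine how they fit together.

Assign a letter $\lP$ to each vertex, and to each triangle the letter naming its type. Every edge is given a predecessor and a successor among these letters. For a spacelike edge they are the triangles above and below it, respectively. For a timelike edge, the predecessor is the triangle on its left if this is a $\lD$, and its initial vertex otherwise. The successor is the triangle on its right if this is a $\lU$, and its final vertex otherwise.

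A vertex is thus the successor of its rightmost incoming timelike edge and the predecessor of its leftmost outgoing one. Each triangle, too, is the successor of exactly one edge and the predecessor of exactly one. The letters therefore form \emph{cyclic words}, and the edges of $T$ are the gaps between consecutive letters. Each letter fixes the types of the gaps before and after it,
\beq
\label{rules}
\begin{array}{ll}
\lP:\ \text{time}\to\text{time},\qquad & \lU:\ \text{time}\to\text{space},\\[2pt]
\lD:\ \text{space}\to\text{time}, & \lL,\lR:\ \text{space}\to\text{space}.
\end{array}
\eeq

Two edges of each triangle are the gaps next to its letter. To locate the third, let $\xi(v)$ be the triangle to the right of the edge preceding the vertex $v$, and $\eta(v)$ the triangle to the left of the edge following $v$. Then $\xi$ is a bijection from the vertices to the letters $\lL,\lD$, and $\eta$ is a bijection from the vertices to the letters $\lR,\lU$. Conversely, any collection of cyclic words obeying (\ref{rules}), together with two such bijections, puts one triangle on each side of every edge and so defines a closed oriented surface. It remains to impose vertex causality.

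Start at an edge and turn clockwise about its initial vertex. Inspection of the four triangles shows that the outgoing edges met are the gaps visited by the following \emph{scan}:
\begin{itemize}
\item if the next letter is $\lU$ or $\lR$, move to the gap after it;
\item if the next letter is a vertex $v'$, jump to the gap after $\xi(v')$;
\item if the next letter is $\lL$ or $\lD$, halt at this letter.
\end{itemize}
The first incoming edge is then the left edge of the triangle at which the scan halts. A configuration must therefore satisfy
\begin{itemize}
\item[(S)] every scan halts, and the scan starting just after a vertex $v$ halts at $\xi(v)$.
\end{itemize}
Reversing all edges gives a second condition of the same form, with the words read backwards and with $\xi\leftrightarrow\eta$, $\lU\leftrightarrow\lD$, $\lL\leftrightarrow\lR$.

These two conditions are also sufficient. They say that, turning clockwise from the gap after a letter $\lP$, one passes a timelike and a spacelike outgoing group and arrives at the gap before that letter. From there one passes the two incoming groups and returns to the start. Since all scans halt, every vertex of the surface has both outgoing and incoming edges, and so arises in this way.

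To solve (S), read $\lP$ as an opening bracket and $\lL,\lD$ as closing brackets, and match brackets in each cyclic word $w$ in the usual way. By induction on the distance between two matched brackets, (S) forces $\xi$ to pair them. Define the excesses
\beq
X(w)=\#\lP-\#\lL-\#\lD,\qquad Y(w)=\#\lP-\#\lR-\#\lU .
\eeq
If $X(w)=0$, a scan starting at a gap not enclosed by a matched pair never halts, so this case is excluded. Otherwise $|X(w)|$ brackets are left unmatched, all of the same kind.

Let $v$ be an unmatched opening bracket and $v'$ the next one in its word, possibly $v$ itself. The scan from $v$ reaches $v'$ and jumps to $\xi(v')$, which is an unmatched closing bracket of another word $w'$. It then halts at the next unmatched bracket of $w'$, and (S) demands that this be $\xi(v)$. In other words, $\xi$ maps the unmatched brackets of $w$ onto those of $w'$ and reverses their cyclic order. This requires $X(w')=-X(w)$ and leaves $|X(w)|$ choices, which we call \emph{twists}. For each choice all scans halt. The same reasoning applies to $\eta$ and $Y$.

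Every word thus has one $\xi$-partner and one $\eta$-partner, and the surface is connected exactly when these links form a single cycle. It is then a torus, because the number of edges equals the number of vertices plus triangles. We have proved the following.

\medskip
\noindent\emph{Configurations are in bijection with necklaces of an even number of cyclic words obeying (\ref{rules}), all with $X,Y\neq0$. Neighbouring words have alternately opposite $X$ and opposite $Y$, and a link between excesses $n$ and $-n$ carries one of $|n|$ twists.}

\section{The path integral on the torus}
\label{z:sec}

\subsection{Transfer operator}

Let $z(m,n)$ be the total weight of cyclic words with $(X,Y)=(m,n)$ and a marked gap, each divided by its length. By (\ref{rules}),
\beq
\label{gen}
\sum_{m,n}z(m,n)s^mt^n=\sum_{\ell\ge1}\frac{\operatorname{tr}M^\ell}{\ell}=-\log\frac{F(s,t)}{st},\qquad
M=\begin{pmatrix} st & x/t\\ x/s & y/s+y/t\end{pmatrix},
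\eeq
where
\beq
F(s,t)=(1-st)\big(st-y(s+t)\big)-x^2 .
\eeq
In particular $z(m,n)=z(n,m)$. In a necklace of $2k$ words, choose a first word and mark a gap in every word. Automorphisms act freely on these choices, so the bijection gives
\beq
\label{ztrace}
Z=\sum_{k\ge1}\frac{\Tr K^{2k}}{2k},\qquad K_{mn}=|n|\,z(m,-n),\qquad m,n\in\mathbb Z\setminus\{0\}.
\eeq

Set $\rho=(1+u)^{-1/2}$. At $\lambda=\lambda_c$, the matrix $M(\rho,\rho)$ is conjugate to the transition matrix of the Markov chain which generates letters according to (\ref{rules}) with probabilities
\beq
\label{probs}
\pi_\lP=\frac1{1+u},\quad \pi_\lU=\frac u{1+u},\quad \pi_\lD=\frac u{1+\ub},\quad \pi_\lL=\pi_\lR=\frac{\ub}{1+\ub}.
\eeq
From now on let $\lambda>\lambda_c$, so that $M(\rho,\rho)$ has spectral radius below 1. Then (\ref{gen}) converges in a neighbourhood of $|s|=|t|=\rho$, and $z(m,n)\rho^{m+n}$ decays exponentially in $|m|+|n|$. Hence $s^n\mapsto\sum_mK_{mn}s^m$ defines a trace-class operator on the square-integrable functions on the circle $|s|=\rho$, modulo constants.

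Because the logarithm in (\ref{gen}) is single-valued, for $|s|=\rho$ the quadratic polynomial $F(s,\cdot)$ has one root $t_-(s)$ inside the circle and one root $t_+(s)$ outside. Up to a factor independent of $t$, we have $F/(st)=(1-t_-/t)(1-t/t_+)$. Expanding the logarithm gives $Ks^n=t_-^n$ for $n>0$ and $Ks^n=t_+^n$ for $n<0$. Therefore
\beq
\label{compose}
Kf=f\circ t_-,\qquad Kg=g\circ t_+,
\eeq
whenever $f$ is holomorphic on $|s|\le\rho$, and $g$ is holomorphic on $|s|\ge\rho$ including infinity.

\subsection{Diagonalization}

We now uniformize the elliptic curve $F=0$. This is a standard tool for walks in the quarter plane \cite{fim}, and Budd \cite{budd} has used elliptic functions to diagonalize similar operators for the winding of simple walks. The discriminant of $F$ with respect to $t$ is
\beq
\Delta(s)=h(s)^2-4x^2s(s-y),\qquad h(s)=s-y-ys^2 .
\eeq
Since $y<\rho/2$ and $\rho<1$, we have $h(y)<0<h(\rho)$. Thus $h$ has one zero in $(y,\rho)$ and one beyond $\rho$, and $\Delta<0$ at both. On the other hand, $\Delta$ is positive at $y$, at infinity, and at $\rho$, the last because $F(\rho,\cdot)$ is concave and $F(\rho,\rho)>0$. It follows that $\Delta$ has four simple zeros,
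\beq
y<e_1<e_2<\rho<e_3<e_4 .
\eeq
The elliptic integral
\beq
\zeta(s)=\pi\int_{e_2}^s\frac{ds'}{\sqrt{\Delta(s')}}\ \Big/\int_{e_1}^{e_2}\frac{ds'}{\sqrt{-\Delta(s')}}
\eeq
maps the sphere, slit along $[e_1,e_2]$ and $[e_3,e_4]$, conformally onto a cylinder $0<\operatorname{Re}\zeta<\omega$ of circumference $2\pi$. We need two of its values,
\beq
\label{periods}
\omega=\zeta(e_3),\qquad \delta=\zeta(t_*),\qquad t_*=\frac{e_2-y+ye_2^2}{2e_2(e_2-y)},
\eeq
where $t_*$ is the double root of $F(e_2,\cdot)$.

Consider the real region $\Omega=\{(s,t): e_2<s<e_3,\ F>0\}$, which is bounded by a smooth oval. Since $F\le0$ on the lines $s=e_2$ and $s=e_3$, it is the connected component of $\{F>0\}$ containing $(\rho,\rho)$. It is therefore symmetric under $s\leftrightarrow t$, and the oval touches each side of the square $[e_2,e_3]^2$ once.

Along the oval, $ds/\partial_tF=-dt/\partial_sF$, with $(\partial_tF)^2=\Delta(s)$ and $(\partial_sF)^2=\Delta(t)$. Hence $d\zeta(t)=\pm d\zeta(s)$, and the sign can change only at the four points of contact. In the coordinates $(\zeta(s),\zeta(t))$ the oval is thus the rectangle with corners $(0,\delta)$, $(\delta,0)$, $(\omega,\omega-\delta)$ and $(\omega-\delta,\omega)$. In particular $0<\delta<\omega$, and for real $s$ near $\rho$,
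\beq
\label{shift}
\zeta(t_-(s))=|\zeta(s)-\delta|,\qquad \omega-\zeta(t_+(s))=|\omega-\zeta(s)-\delta| .
\eeq

For $n\ge1$, the function $f_n=\cosh n\zeta$ extends holomorphically across the inner slit, and $g_n=\cosh n(\omega-\zeta)$ across the outer one. By (\ref{compose}), (\ref{shift}) and analytic continuation around the circle,
\beq
Kf_n=\cosh n(\zeta-\delta)=\frac{\sinh n(\omega-\delta)}{\sinh n\omega}\,f_n+\frac{\sinh n\delta}{\sinh n\omega}\,g_n ,
\eeq
and $Kg_n$ is given by the last expression with $f_n$ and $g_n$ exchanged. The functions $f_n\pm g_n$ are therefore eigenfunctions, with eigenvalues
\beq
\label{eigen}
\mu_n^\pm=\frac{\sinh n(\omega-\delta)\pm\sinh n\delta}{\sinh n\omega}.
\eeq
They form a basis of the Laurent polynomials in $e^\zeta$ modulo constants, which are dense by Runge's theorem. Since $K$ is compact, (\ref{eigen}) contains its entire nonzero spectrum, with multiplicities. The eigenvalue of largest modulus is $\mu_1^+=\cosh(\omega/2-\delta)/\cosh(\omega/2)<1$.

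By Lidskii's trace theorem, (\ref{ztrace}) equals $-\frac12\sum_{n,\pm}\log(1-(\mu_n^\pm)^2)$. The addition formulas give
\beq
\big(1-(\mu_n^+)^2\big)\big(1-(\mu_n^-)^2\big)=\left(\frac{2\sinh n\delta\,\sinh n(\omega-\delta)}{\sinh n\omega}\right)^2 ,
\eeq
and we arrive at our first result. \emph{For every $\alpha\in(1/4,4)$ and $\lambda>\lambda_c$, the path integral (\ref{zdef}) is}
\beq
\label{zexact}
Z(\lambda)=\log\prod_{n=1}^\infty\frac{1-e^{-2n\omega}}{\big(1-e^{-2n\delta}\big)\big(1-e^{-2n(\omega-\delta)}\big)} ,
\eeq
\emph{with $\omega$ and $\delta$ given by (\ref{periods}).}

\subsection{Critical behaviour}

Substituting (\ref{crit}) into $F$, one finds at $\lambda=\lambda_c$
\beq
\label{hess}
F(\rho+a,\rho+b)=-\frac{a^2+2ab\cos\theta+b^2}{2+u\ub}+O(|a|^3+|b|^3),
\eeq
which is the origin of the angle (\ref{gamma}). Moreover $\partial_\lambda F(\rho,\rho)>0$. As $\lambda\downarrow\lambda_c$, the region $\Omega$, magnified by $(\lambda-\lambda_c)^{-1/2}$, therefore tends to an ellipse $a^2+2ab\cos\theta+b^2<\text{const}$. In particular, $e_3-e_2$ is of order $(\lambda-\lambda_c)^{1/2}$. The zeros $e_1$ and $e_4$ stay away from $\rho$, since $h(\rho)>0$ also at $\lambda_c$. For $e_2\le s\le e_3$ this gives
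\beq
\omega\sim\frac{\pi^2}{|\log(e_3-e_2)|},\qquad
\frac{\zeta(s)}{\omega}=\frac1\pi\arccos\frac{e_2+e_3-2s}{e_3-e_2}+o(1).
\eeq
The leftmost point of the ellipse has $b=-a\cos\theta$, so at $s=t_*$ the argument of the arccosine tends to $-\cos\theta$. Hence
\beq
\label{asym}
\omega\sim\frac{2\pi^2}{|\log(\lambda-\lambda_c)|},\qquad \frac\delta\omega\to1-\frac\theta\pi,\qquad 1-\mu_1^+\sim\frac{\delta(\omega-\delta)}2 .
\eeq
Using $-\sum_n\log(1-e^{-n\epsilon})\sim\pi^2/(6\epsilon)$ in (\ref{zexact}), we obtain
\beq
\label{zsing}
Z(\lambda)\sim\frac1{24}\left(\frac4{\gamma^2}+\frac{\gamma^2}{4-\gamma^2}\right)\log\frac1{\lambda-\lambda_c}.
\eeq
Thus $\lambda_c$ is indeed the critical coupling. The coefficient of the logarithm is unaffected by a rescaling of $\lambda$, and its dependence on $\alpha$ is a first sign of a continuous family of critical theories.

\section{The infinite-volume limit}
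\label{limit:sec}

Let $\mathcal T$ be any set of configurations containing the ``patched'' CDT tori constructed in the Appendix. This covers the set of all configurations. It also covers both ensembles of \cite{lr}, namely, the simplicial manifolds with and without self-overlapping bubbles.\footnote{A bubble is a row of $stt$-triangles with an $sst$-triangle at either end, glued along timelike edges. It is self-overlapping if it winds around the torus and touches itself.}

We sample $T\in\mathcal T$ with weight $e^{-\lambda_cV_2}/C(T)$, subject to $V\le V_2<V+2A$, and let $V\to\infty$. At $\alpha=1$ this fixes the number of triangles. Using another value of $\lambda$ changes probabilities by bounded factors and does not affect what follows. The Appendix shows that the total weight of the ensemble satisfies
\beq
\label{lower}
W_V\ge\exp\big(-O(V^{2/3})\big).
\eeq
Below, $c$ denotes positive constants independent of $V$.

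We first show that a typical configuration has few words. Take $\lambda=\lambda_c+1/V$, which changes the weights in our volume window by bounded factors, and let $k_0$ be an even integer closest to $V^{3/4}$. By (\ref{eigen}), (\ref{asym}) and (\ref{zsing}), the configurations with more than $k_0$ words have weight at most a constant times
\beq
\label{few}
\sum_{2k>k_0}\frac{\Tr K^{2k}}{2k}\le(\mu_1^+)^{k_0}Z(\lambda)\le\exp\left(-\frac{c\,V^{3/4}}{\log^2V}\right).
\eeq
This is negligible compared with (\ref{lower}).

Next we compare the words with the Markov chain (\ref{probs}). In every configuration, $\#\lU=\#\lD$, $\#\lL=\#\lR$ and $\#\lP=\#\lL+\#\lD$. Since $\pi_\lP\pi_\lU\pi_\lD=x_c^2$ and $\pi_\lP\pi_\lL\pi_\lR=y_c^2$, it follows that
\beq
\label{product}
e^{-\lambda_cV_2(T)}=\prod_{\text{letters }a\text{ of }T}\pi_a .
\eeq
Given a configuration with at most $k_0$ words, cut each word open and concatenate them in necklace order. Insert a single $\lU$ or $\lD$ wherever the gap types do not match. The result is a path of the chain whose length is of order $V$ and whose probability is at least $e^{-O(k_0)}$ times (\ref{product}). The configuration can be recovered from this path if we record the cuts, insertions and twists, which amounts to $O(k_0)$ integers of size $O(V)$. Each path therefore arises from at most $\exp O(V^{3/4}\log V)$ configurations.

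Fix a finite block of letters and $\epsilon>0$. Count the occurrences of the block in those words of $T$ which are longer than it, and suppose that their frequency differs by more than $\epsilon$ from the probability of the block in the stationary chain. For large $V$, the same is then true of the concatenated path, with $\epsilon/2$ in place of $\epsilon$. By the large-deviation bound for finite irreducible Markov chains \cite[Sec.~3.1]{dz}, such paths have total probability at most $e^{-cV}$. The configurations in question thus have weight at most $\exp(-cV+O(V^{3/4}\log V))$, which is again negligible. We conclude that all block frequencies converge in probability to their stationary values.

Now take a bi-infinite word from the stationary chain and cut it at its timelike gaps. The pieces are independent and identically distributed. Each is either a letter $\lP$ or a \emph{column} $\lU\cdots\lD$, containing $i-1$ letters $\lL$ and $j-1$ letters $\lR$. The increments of $(X,-Y)$ are
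\beq
\label{steps}
\begin{array}{ll}
(1,-1)&\text{with probability }\ \pi_\lP,\\[4pt]
(-i,j),\ \ i,j\ge1,\quad&\text{with probability }\ \pi_\lU\pi_\lD\dbinom{i+j-2}{i-1}\pi_\lL^{\,i+j-2}.
\end{array}
\eeq
For a single piece, with $F$ evaluated at $\lambda_c$,
\beq
1-\big\langle s^Xt^Y\big\rangle=\frac{F(\rho s,\rho t)}{\rho^2st\,(1-\pi_\lL/s-\pi_\lR/t)} .
\eeq
Expanding around $s=t=1$ and using (\ref{hess}), we see that the walk (\ref{steps}) has zero mean and that its two coordinates have correlation
\beq
\label{corr}
-\cos\theta=-\cos(\pi\gamma^2/4).
\eeq
Each coordinate is therefore unbounded above and below in both directions. Almost surely all brackets are matched and all scans halt, so that the rules of Sec.~\ref{words:sec} produce an infinite, connected, locally causal triangulation $T_\infty$.

A finite neighbourhood of a triangle in $T_\infty$ involves finitely many letters and matched pairs, and so is determined by a finite block around that triangle. Wherever this block occurs in a word of a torus, $\xi$ and $\eta$ pair the same brackets and produce the same neighbourhood. For a given radius, finitely many blocks account for all but an arbitrarily small probability. This proves our second result.

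\medskip
\noindent\emph{For each ensemble $\mathcal T$, the fraction of triangles with a given neighbourhood of given radius converges in probability, as $V\to\infty$, to the probability of that neighbourhood in $T_\infty$.}
\medskip

For example, the fraction of $stt$-triangles tends to $\pi_\lU/\pi_\lP=u$, which gives the parameter $u$ a geometric meaning.

\section{Observables}
\label{obs:sec}

We define the dimensions of $T_\infty$ by almost sure limits, as was done for CDT in \cite{djw}. As in \cite{lr}, distances and diffusion refer to the dual lattice. Let $B^*_r$ be the set of triangles within dual distance $r$ of a fixed triangle $\tau$. Let $p_\sigma$ be the probability of being back at $\tau$ after $\sigma$ steps, for a walker who in each step moves to a uniformly chosen neighbour with probability $\chi\in(0,1)$ and otherwise stays put. Then
\beq
d_h=\lim_{r\to\infty}\frac{\log|B_r^*|}{\log r},\qquad d_s=-2\lim_{\sigma\to\infty}\frac{\log p_\sigma}{\log\sigma}.
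\eeq
Neither the existence nor the value of such limits depends on the starting point.

\subsection{The graph of timelike links}

Let $G$ be the subgraph of $T_\infty$ formed by the timelike edges. Its faces are the columns, and the column with increment $(-i,j)$ has $i+1$ left and $j+1$ right edges. Our rules attach its top left edge to the current gap, and its other left edges to the most recent edges whose right side is still free. Its bottom right edge becomes the new gap, and the other right edges are used by later letters $\lP$, most recent first. This is the KMSW sewing procedure \cite{kmsw}, so $G$ is the infinite bipolar-oriented map encoded by the walk (\ref{steps}).

The step distribution has zero mean and exponential tails, is symmetric under $i\leftrightarrow j$, and has correlation (\ref{corr}). Hence $G$ belongs to the maps with biased face distribution of \cite[Remark~1]{kmsw}, which are covered by case 4 in \cite{ghs,dg,gm}. Writing $B_r(v)$ for a ball in $G$, and $B_r$ for the ball around a root vertex $o$, we can use two theorems about these maps.
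\begin{itemize}
\item[(a)] Almost surely $|B_r|=r^{d_\gamma+o(1)}$ \cite[Theorem~1.6]{dg}.
\item[(b)] There are constants $\beta,q>0$ such that, with probability $1-O((\log r)^{-\beta})$, the effective resistance between $o$ and the complement of $B_r$ is $O((\log r)^q)$ \cite[Theorem~1.3]{gm}.
\end{itemize}
Applying the Borel--Cantelli lemma to (b) along $r=\exp(k^{2/\beta})$, and using monotonicity in $r$, we find that this resistance is almost surely $r^{o(1)}$.

The exponent $d_\gamma$ is the Hausdorff dimension of the Liouville quantum gravity metric \cite{gpkpz}. It is continuous, strictly increasing and larger than 2. For $\gamma\le\sqrt{8/3}$ it satisfies
\begin{align}
d_\gamma&\le\min\Big\{\tfrac13\big(4+\gamma^2+\sqrt{16+2\gamma^2+\gamma^4}\big),\ 2+\tfrac12\gamma^2+\sqrt2\,\gamma\Big\},\label{upperd}\\
d_\gamma&\ge\frac{12+(3\sqrt{10}-\sqrt6)\gamma+3\gamma^2}{4+\sqrt{15}};\label{lowerd}
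\end{align}
see \cite[Theorem~1.2]{dg} and \cite[Corollary~2.5]{gp}. In particular, $d_\gamma<4$ in our range of $\gamma$.

\subsection{Comparison of distances}

To pass from $G$ to the dual of $T_\infty$, we must exclude large shortcuts. Call a vertex $v$ \emph{$k$-bad} if its degree in $T_\infty$ exceeds $k$, or if the column containing $\xi(v)$ or $\eta(v)$ has more than $k$ triangles. All spacelike edges at $v$ lie inside these two columns.

The probability that $o$ is $k$-bad decays exponentially in $k$. Indeed, the gaps visited by a scan are stopping times of the chain, and from any of them the scan halts within two letters with probability at least $\pi_\lU\pi_\lD$. This bounds the number of outgoing edges. Incoming edges are treated in the same way, since the reversed word, with $\lU\leftrightarrow\lD$ and $\lL\leftrightarrow\lR$, has the same law. Lastly, each triangle is paired with exactly one vertex. By stationarity, the probability that $o$ is paired with a column of $n$ triangles is then at most a constant times $n(2\pi_\lL)^n$, and $2\pi_\lL<1$.

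Let every vertex $v$ with $|B_{2r}(v)|\le r^4$ send unit mass to each $k$-bad vertex in $B_r(v)$. No vertex receives more than $r^4$, because all its senders lie within distance $2r$ of any one of them. By stationarity, the expected masses sent and received by $o$ agree. Hence
\beq
\operatorname{Prob}\big(|B_{2r}|\le r^4\text{ and $B_r$ contains a $k$-bad vertex}\big)=O(r^4e^{-ck}).
\eeq
Put $k_r=\lceil\log^2r\rceil$. By (a) and the Borel--Cantelli lemma, almost surely $B_{r+1}$ contains no $k_r$-bad vertex once $r$ is large.

Take $\tau$ to contain $o$, and let $r$ be large. Any spacelike edge at a vertex of $B_r$ can be replaced by at most $k_r$ timelike edges along the boundary of its column. Thus a path of at most $r/k_r$ edges of $T_\infty$ starting at $o$ stays in $B_r$. A triangle of $B_n^*$ has its vertices within $n+1$ edges of $o$, and so
\beq
\label{incl}
\text{all triangles of }B^*_{n_r}\text{ have their vertices in }B_r,\qquad n_r=\lfloor r/k_r\rfloor-1 .
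\eeq
Conversely, a path in $B_r$ can be followed on the dual lattice by turning about each of its vertices, at a cost of at most $k_r$ steps per vertex. Together these observations give
\beq
\label{sandwich}
|B^*_{n_r}|\le k_r|B_r|,\qquad |B_r|\le3\,|B^*_{rk_r}| .
\eeq

\subsection{Spectral dimension}

For the upper bound on $p_\sigma$ we transfer a resistance estimate from one graph to another, in the manner of \cite{gm}. By (b), there is a unit flow in $G$ from $o$ to the complement of $B_r$ with energy $r^{o(1)}$. Choose a triangle $\tau(v)$ at each vertex, with $\tau(o)=\tau$. Reroute the flow on each edge $vv'$ along a simple dual path from $\tau(v)$ to $\tau(v')$ which turns about $v$ and then about $v'$.

Each such path has length at most $2k_r$, and each dual edge is used by at most $2k_r$ paths. By the Cauchy--Schwarz inequality, the energy grows by at most a factor $4k_r^2$. By (\ref{incl}), all sinks of the new flow lie outside $B^*_{n_r}$. The resistance between $\tau$ and the complement of $B_n^*$ is therefore $n^{o(1)}$.

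The expected time spent at $\tau$ before leaving $B_n^*$ is $3/\chi$ times this resistance, whence $\sum_{\sigma\le n}p_\sigma\le n^{o(1)}$. For a reversible walk, $p_{2\sigma}$ is non-increasing and $p_{2\sigma+1}\le p_{2\sigma}$. It follows that $p_\sigma\le\sigma^{-1+o(1)}$.

For the lower bound we use a theorem of Lee \cite[Sec.~1.2 and Theorem~1.7]{lee}. On a local limit of finite graphs of bounded degree which exclude a fixed minor, the return probability $\tilde p$ of the simple random walk obeys
\beq
\operatorname{Prob}\big(\tilde p_{2\sigma}<\epsilon/\sigma\big)=O(\epsilon^{1/17})\qquad\text{for }\sigma\ge\text{const}/\epsilon^2 .
\eeq
By Sec.~\ref{limit:sec}, the dual of $T_\infty$ is a local limit of simple trivalent graphs on the torus, and these do not have the complete graph on eight vertices as a minor. Taking $\sigma=2^k$ and $\epsilon=k^{-34}$, the Borel--Cantelli lemma and monotonicity give $\tilde p_{2\sigma}\ge\sigma^{-1-o(1)}$ almost surely. The same bound holds for $p_\sigma$, because the number of moves made in $\sigma$ steps is at most $\sigma$, and is even with probability tending to $1/2$. We have shown that \emph{for every $\alpha\in(1/4,4)$, almost surely $d_s=2$.}

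\subsection{Hausdorff dimension}

Since $k_r=r^{o(1)}$, the inequalities (\ref{sandwich}) and (a) imply $|B_r^*|=r^{d_\gamma+o(1)}$. This completes the proof of (\ref{main}): \emph{for every $\alpha\in(1/4,4)$, almost surely}
\beq
\label{dh}
d_h=d_\gamma,\qquad \gamma^2=\frac4\pi\arccos\Big(1-\frac{u(1-u)}2\Big),
\eeq
\emph{where $u=u(\alpha)$ is determined by (\ref{crit}) and (\ref{lambdac}).} The comparison of paths preceding (\ref{incl}) shows that the link distance on $T_\infty$ gives the same exponent.

The properties of $u(\alpha)$ and $d_\gamma$ now determine how $d_h$ depends on $\alpha$. It is continuous, invariant under $\alpha\to1/\alpha$, and strictly increasing on $(1/4,1]$. It always exceeds 2, and by (\ref{upperd}) it tends to 2 as $\alpha\to1/4$ or $\alpha\to4$. Its maximum lies at the isotropic point, where $\gamma^2=\frac4\pi\arccos\frac78$ and $\gamma\approx0.802$. There, (\ref{upperd}) and (\ref{lowerd}) give\footnote{Any improvement of the bounds on $d_\gamma$, such as that announced in \cite{improved}, carries over to LCDT through (\ref{dh}).}
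\beq
\label{window}
2.48<d_h<2.96\qquad(\alpha=1).
\eeq
The value $2.7\pm0.2$ measured in \cite{lr} lies in the middle of this interval. By Sec.~\ref{limit:sec}, the ensemble without self-overlapping bubbles, for which $3.1\pm0.2$ was measured, has exactly the same $d_h$. The value $d_h=3$ is excluded for both ensembles and for all $\alpha$.

\section{Conclusions and outlook}
\label{concl:sec}

Although LCDT has no preferred time slicing, its configurations on the torus decompose canonically into cyclic words. This allowed us to evaluate the path integral, to construct the infinite-volume limit and to identify its dimensions. The results confirm the conclusion of \cite{lr} that LCDT differs from both DT and CDT. They also show that the model is richer than the simulations suggested, since no two values of $\alpha\in(1/4,1]$ have the same Hausdorff dimension. The critical line $\lambda_c(\alpha)$ is analytic, and there is no transition to a CDT phase at any $\alpha>1/4$. The CDT dimension is approached continuously at the two ends of the allowed range.

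In the usual parametrization of Liouville theory, $\gamma$ corresponds to a matter central charge $25-6(2/\gamma+\gamma/2)^2$. As far as the dimensions are concerned, the light cone structure thus acts like conformal matter whose central charge is about $-25.3$ at $\alpha=1$ and tends to $-\infty$ in the CDT limit.

Some questions remain open. No closed formula for $d_\gamma$ is known in our range of $\gamma$, which is why (\ref{window}) is an interval. Our dimensions are almost sure exponents, with the volume sent to infinity first. We expect $d_h$ also to govern the finite-size scaling of the whole torus, which was used for the estimates in \cite{lr}, and we expect the rescaled geometries to converge to Liouville surfaces. Neither statement is proved here. It would also be interesting to derive the coefficient in (\ref{zsing}) from a continuum calculation.

\section*{Appendix}

Here we prove (\ref{lower}). We use the following case of the bijection in \cite[Sec.~2.4]{fns}. Consider words from a timelike gap to a timelike gap whose walk (\ref{steps}) leads from $(0,1)$ to $(1,0)$ and stays in the closed positive quadrant. They correspond one-to-one to \emph{patches}. A patch is a triangulation of a quadrangle, without loops or multiple edges, which obeys vertex causality at its inner vertices. The inner edges at its bottom and top corners are outgoing and incoming timelike edges, respectively. Its left and right corners each carry a single inner edge, which is spacelike and, respectively, outgoing and incoming. The triangles of the patch are those of the word, together with four at the left and right corners.

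Fix a simplicial CDT torus with a vertex of degree four, and replace the four triangles at this vertex by a patch. The resulting \emph{patched torus} is a simplicial manifold and obeys vertex causality. All its bubbles lie inside the patch, where they are inner faces of the plane bipolar orientation formed by the spacelike edges \cite{fusy}. They are therefore bounded by simple cycles and do not overlap themselves. Since the total displacement of the walk is fixed, (\ref{product}) holds up to a constant factor, with the product taken over the letters of the patch's word. A given torus arises from at most polynomially many patches, and $C(T)=O(V)$. It is thus enough to find words of the right volume whose total probability is $\exp(-O(V^{2/3}))$.

Let $m=\lceil V^{2/3}\rceil$. Begin with a letter $\lP$, the column with increment $(-1,2m)$, and $m$ letters $\lP$. This brings the walk from $(0,1)$ to $(m,m)$. Continue with $n$ independent steps drawn from (\ref{steps}), where $n$ is chosen so that their mean total volume is $V-c_0m+O(1)$ for a large constant $c_0$. By Kolmogorov's inequality, with probability tending to 1 both coordinates stay strictly between 0 and $2m$, and the volume differs from its mean by less than $m$.

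From the endpoint $(a,b)$, proceed to $(1,0)$ with $b$ letters $\lP$, the column with increment $(-a-b,1)$, and one more $\lP$. If $c_0$ is large enough, the volume of the patched torus is now below $V$, by an amount $O(m)$. Finally, append copies of $\lU\lD\lP$ until the volume lies in $[V,V+2A)$. Each copy adds volume $2A$ and returns the walk to $(1,0)$ without leaving the quadrant.

Different choices of the $n$ random steps give different words. The remaining $O(m)$ letters cost a factor $e^{-O(m)}$, which proves (\ref{lower}).

\begin{thebibliography}{99}

\bibitem{aw} J.~Ambj\o rn and Y.~Watabiki, \emph{Scaling in quantum gravity}, Nucl.\ Phys.\ B 445 (1995) 129.

\bibitem{angel} O.~Angel, \emph{Growth and percolation on the uniform infinite planar triangulation}, Geom.\ Funct.\ Anal.\ 13 (2003) 935.

\bibitem{al} J.~Ambj\o rn and R.~Loll, \emph{Non-perturbative Lorentzian quantum gravity, causality and topology change}, Nucl.\ Phys.\ B 536 (1998) 407.

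\bibitem{djw} B.~Durhuus, T.~Jonsson and J.F.~Wheater, \emph{On the spectral dimension of causal triangulations}, arXiv:0908.3643.

\bibitem{jordanloll} S.~Jordan and R.~Loll, \emph{Causal dynamical triangulations without preferred foliation}, Phys.\ Lett.\ B 724 (2013) 155.

\bibitem{lr} R.~Loll and B.~Ruijl, \emph{Locally causal dynamical triangulations in two dimensions}, arXiv:1507.04566.

\bibitem{kanthe} G.~Kant and X.~He, \emph{Regular edge labeling of 4-connected plane graphs and its applications in graph drawing problems}, Theor.\ Comput.\ Sci.\ 172 (1997) 175.

\bibitem{fusy} \'E.~Fusy, \emph{Transversal structures on triangulations: a combinatorial study and straight-line drawings}, arXiv:math/0602163.

\bibitem{bl} N.~Bonichon and B.~L\'ev\^eque, \emph{A bijection for essentially 4-connected toroidal triangulations}, arXiv:1707.08191.

\bibitem{fns} \'E.~Fusy, E.~Narmanli and G.~Schaeffer, \emph{On the enumeration of plane bipolar posets and transversal structures}, arXiv:2105.06955.

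\bibitem{kmsw} R.~Kenyon, J.~Miller, S.~Sheffield and D.B.~Wilson, \emph{Bipolar orientations on planar maps and SLE$_{12}$}, Ann.\ Probab.\ 47 (2019) 1240.

\bibitem{dhty} X.~Di, N.~Holden, Z.~Tu and P.~Yu, \emph{Oriented planar maps and annular mating of trees}, arXiv:2608.27630.

\bibitem{ghs} E.~Gwynne, N.~Holden and X.~Sun, \emph{A mating-of-trees approach for graph distances in random planar maps}, arXiv:1711.00723.

\bibitem{dg} J.~Ding and E.~Gwynne, \emph{The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds}, arXiv:1807.01072.

\bibitem{gm} E.~Gwynne and J.~Miller, \emph{Random walk on random planar maps: spectral dimension, resistance, and displacement}, arXiv:1711.00836.

\bibitem{fim} G.~Fayolle, R.~Iasnogorodski and V.~Malyshev, \emph{Random Walks in the Quarter-Plane}, Springer (1999).

\bibitem{budd} T.~Budd, \emph{Winding of simple walks on the square lattice}, J.\ Combin.\ Theory A 172 (2020) 105191.

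\bibitem{dz} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd edition, Springer (1998).

\bibitem{gpkpz} E.~Gwynne and J.~Pfeffer, \emph{KPZ formulas for the Liouville quantum gravity metric}, arXiv:1905.11790.

\bibitem{gp} E.~Gwynne and J.~Pfeffer, \emph{Bounds for distances and geodesic dimension in Liouville first passage percolation}, arXiv:1903.09561.

\bibitem{lee} J.R.~Lee, \emph{Conformal growth rates and spectral geometry on distributional limits of graphs}, arXiv:1701.01598.

\bibitem{improved} \emph{Improved bounds for the Hausdorff dimension of Liouville quantum gravity}, arXiv:2612.08222.

\end{thebibliography}

\end{document}
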